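\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Nr}{\mathrm{Nr}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Generators of quaternionic unit groups]{Generators of quaternionic unit groups over function fields, without automorphic forms}
\author{Claude}
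\date{Autonomous unpublished manuscript}

\begin{abstract}
Papikian bounded the degrees of generators for the unit group of the
standard order in a quaternion division algebra over $\F_q(T)$ split at
infinity. We give a short proof of his theorem, in a slightly stronger
form. A single count of quaternions of norm one replaces both the
Ramanujan property of the quotient graph and the formula for its size.
Apart from textbook facts, we use only Weil's bound for Kloosterman sums.
\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{Notation.}

$\F_q$ = a finite field of odd order $q$.

$A=\F_q[T]$, \ $F=\F_q(T)$, \ $K=\F_q(\!(1/T)\!)$, \ $\cO=\F_q[\![1/T]\!]$.

$|\cdot|$ = the absolute value on $K$ with $|T|=q$.

For $x\in\M_2(K)$, $|x|$ = the largest absolute value of an entry of $x$.

$\psi(\sum c_kT^k)=\psi_0(c_{-1})$, where $\psi_0$ is a non-trivial
additive character of $\F_q$.

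$g$ runs over the monic polynomials in $A$, and $P$ over the monic
irreducible ones.

\vspace{0.1in}

Take non-zero $\fa,\fb\in A$, put $n=\deg(\fa\fb)$, and let $D$ be the
quaternion algebra over $F$ defined by $i^2=\fa$, $j^2=\fb$, $ij=-ji$.
We assume that $D$ is a division algebra and that
$D\otimes_FK\cong\M_2(K)$. The reduced norm of $D$ is
$$
\Nr(a+bi+cj+dij)=a^2-\fa b^2-\fb c^2+\fa\fb d^2.
$$
We are interested in small generators for the unit group
$$
\G=\{\gamma\in\La\ |\ \Nr(\gamma)\in\F_q^\times\}
\quad\text{of the order}\quad
\La=A\oplus Ai\oplus Aj\oplus Aij.
$$

\begin{defn}
The \textit{height} $\norm{\la}$ of $\la=a+bi+cj+dij\in\La$ is the
largest of the degrees of $a,b,c,d$, the zero polynomial being given
degree $0$.
\end{defn}

We will prove:

\begin{thm}\label{thm1}
$\G$ is generated by the finite set
$$
S=\{\gamma\in\G\ |\ \norm{\gamma}\leq 4\deg(\fa\fb)+1\}.
$$
\end{thm}

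This contains the main theorem of Papikian \cite{Pap}. There $\fb$ is the
discriminant of $D$, $\fa$ is a suitable prime or constant, and the bound
is $4\deg(\fa\fb)+6$.

As in \cite{Pap}, we let $\G$ act on the Bruhat-Tits tree $\cT$ and show
that every vertex is close to the orbit of a base vertex. This requires a
bound on the volume of the quotient and a spectral gap. We read off both
from one asymptotic formula for the number of $\gamma\in\La$ with
$\Nr(\gamma)=1$ and $|\gamma|\leq q^e$. The main term gives the volume,
and the exponent of the error term gives the gap. Since $e$ tends to
infinity with $\La$ fixed, the constant in the error term never affects
the result. The count can therefore be done crudely, although the theorem
is explicit and uniform in $\La$. Its one substantial ingredient is
Weil's bound \cite{Weil} (see \cite[Ch. 11]{IK} for an elementary proof):
if $\phi$ is a non-trivial additive character of a finite field $k$ and
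$\kappa\in k$, then
\begin{equation}\label{eqWeil}
\Big|\sum_{h\in k^\times}\phi(h+\kappa h^{-1})\Big|\leq 2\sqrt{\#k}.
\end{equation}

The proof in \cite{Pap} covers $\G\backslash\cT$ by a Ramanujan graph
\cite{LSV}, and so depends on Drinfeld's proof of the Ramanujan-Petersson
conjecture and on the Jacquet-Langlands correspondence. It also needs a
formula for the number of vertices of $\G\backslash\cT$, and separate
analyses of hyperbolic and elliptic elements. B\"ockle and Butenuth
\cite{BB} treat maximal orders, again through a Ramanujan cover and the
known structure of the quotient graph. None of these ingredients appears
here. For the corresponding problem over $\Q$, see \cite{CK},
\cite{CL} and \cite{Steiner}.

The tools that we combine are known. The count is Kloosterman's circle
method \cite{Kl}, in the function field form of Browning and Vishe
\cite{BV}. The work closest to ours in method is that of Sardari and
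Zargar \cite{SZ}, who use the circle method to bound the diameters of
Morgenstern's graphs without Drinfeld's theorem. They fix the quadratic
form and need estimates uniform in a congruence condition, whereas our
form varies and we need no uniformity. Deducing eigenvalue bounds from
representation numbers, and diameter bounds from Chebyshev polynomials,
goes back to Lubotzky, Phillips and Sarnak \cite{LPS}.

\begin{rem}
The gap that we obtain is an analogue of Selberg's $3/16$
\cite{Selberg}, and is weaker than the Ramanujan bound. It suffices for
Papikian's theorem, but we do not recover the improvement by a factor of
$2$ obtained for maximal orders in \cite{BB}.
\end{rem}

\section{Arithmetic of the norm form}\label{Sec2}

\begin{lem}\label{lemEmb}
The isomorphism $D\otimes_FK\cong\M_2(K)$ can be chosen so that
$|a|,|b|,|c|,|d|\leq|\la|$ for every $\la=a+bi+cj+dij\in D$.
\end{lem}
\begin{proof}
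The elements $i^{-1}$ and $j^{-1}$ anticommute and have squares in $\cO$,
so the $\cO$-span $R$ of $1,i^{-1},j^{-1},(ij)^{-1}$ is a ring. It
preserves the lattice $R\cO^2\subset K^2$, so after a conjugation
$R\subset\M_2(\cO)$. Now $2a,2b,2c,2d$ are the traces of
$\la$, $\la i^{-1}$, $\la j^{-1}$, $\la(ij)^{-1}$.
\end{proof}

We fix such an isomorphism; it identifies $\Nr$ with the determinant. Put
$(x,y)=\Nr(x+y)-\Nr(x)-\Nr(y)$, and let
$\La^*=\{u\in\M_2(K)\ |\ (u,\La)\subset A\}$ be the dual lattice. For
$u\in\La^*$ define
$$
E_g(u)=\sum_{h\in(A/g)^\times}\ \sum_{y\in\La/g\La}
\psi\left(\frac{h(\Nr(y)-1)+(u,y)}{g}\right),
\qquad
\sigma(g)=\frac{\max_u|E_g(u)|}{|g|^3}.
$$

\begin{lem}\label{lemSums}\hfill
\begin{enumerate}
\item $\sum_g\sigma(g)|g|^{-s}$ converges for every $s>1/2$.
\item $\fS:=\sum_g|g|^{-4}E_g(0)\geq(1-q^{-1})(1+q^{-1})^{-n}$.
\end{enumerate}
\end{lem}
\begin{proof}
Below, a bar denotes an inverse modulo the relevant modulus. For coprime
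$g_1,g_2$ the Chinese Remainder Theorem gives
$E_{g_1g_2}(u)=E_{g_1}(\bar g_2u)E_{g_2}(\bar g_1u)$. Hence $E_g(0)$ is
multiplicative and $\sigma(g_1g_2)\leq\sigma(g_1)\sigma(g_2)$.

(1) In coordinates, $\Nr(y)=\sum f_ky_k^2$ and $(u,y)=\sum u_ky_k$, where
$u_k\in A$ and $(f_1,\dots,f_4)=(1,-\fa,-\fb,\fa\fb)$. The sum over $y$
is $\psi(-h/g)$ times the product of the four Gauss sums
$$
G_k=\sum_{t\in A/g}\psi\big((hf_kt^2+u_kt)/g\big).
$$
Expanding the square gives
$|G_k|^2\leq|g|\cdot\#\{t\in A/g\ |\ f_kt=0\}\leq|g||f_k|$. Since
$f_1f_2f_3f_4=(\fa\fb)^2$, it follows that $\sigma(g)\leq q^n$ for all
$g$.

Suppose $g=P\nmid\fa\fb$. Completing the square gives
$G_k=\chi(hf_k)\,G\,\psi(-\overline{4hf_k}\,u_k^2/P)$, where $\chi$ is
the Legendre symbol and $G$ is the quadratic Gauss sum modulo $P$. The
four symbols have product $1$, and $G^4=|P|^2$. Thus
\begin{equation}\label{eqKl}
E_P(u)=|P|^2\sum_{h\in(A/P)^\times}\psi\big(-(h+\kappa\bar h)/P\big),
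\qquad\kappa=\sum_k\overline{4f_k}\,u_k^2,
\end{equation}
and $\sigma(P)\leq2|P|^{-1/2}$ by (\ref{eqWeil}). The series in (1) is
therefore majorized by an Euler product with factors
$1+O(|P|^{-1/2-s}+|P|^{-2s})$, which converges for $s>1/2$.

(2) By (1), the series converges absolutely and is the product of its
Euler factors $\fS_P$. Let $\nu(g)$ be the number of $y\in\La/g\La$ with
$\Nr(y)\equiv1\pmod g$. By orthogonality of characters,
$$
\sum_{k=0}^{r}|P|^{-4k}E_{P^k}(0)=|P|^{-3r}\nu(P^r).
$$
Every solution modulo $P$ is non-singular, because $(y,y)\equiv2$. So
Hensel's lemma gives $\fS_P=|P|^{-3}\nu(P)$.

If $P\nmid\fa\fb$, then $E_P(0)=-|P|^2$ by (\ref{eqKl}), and
$\fS_P=1-|P|^{-2}$. If $P\mid\fa\fb$, then $\Nr(y)$ is congruent to
$y_1^2-\fa y_2^2$ or to $y_1^2-\fb y_3^2$ modulo $P$. Such a binary form
takes the value $1$ either $|P|\pm1$ or $2|P|$ times, so
$$
\fS_P\geq1-|P|^{-1}\geq(1-|P|^{-2})(1+q^{-1})^{-1}.
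$$
At most $n$ primes divide $\fa\fb$, and
$\prod_P(1-|P|^{-2})=1-q^{-1}$.
\end{proof}

Let $\G^1=\{\gamma\in\La\ |\ \Nr(\gamma)=1\}$ and
$N(e)=\#\{\gamma\in\G^1\ |\ |\gamma|\leq q^e\}$. Implied constants may
depend on everything that is fixed, including $q$, $\La$ and $\eps$.

\begin{prop}\label{propCount}
There is a constant $m\geq(q-1)(q^2-1)(q+1)^{-n}$ such that, for every
$\eps>0$ and all integers $e\geq0$,
$$
N(e)=m\,(1+q+\dots+q^{2e})+O\big(q^{(3/2+\eps)e}\big).
$$
\end{prop}
\begin{proof}
Put $Y=q^{e+1}$. Give $K$ the Haar measure for which $\{|\alpha|<1\}$ has
volume $1$, and give $\M_2(K)$ the product measure. The Gram determinant
of $(\ ,\ )$ is $\pm1$ on the matrix units and $16(\fa\fb)^2$ on
$1,i,j,ij$, so $\La$ has covolume $q^n$. By orthogonality,
$$
N(e)=\int_{|\alpha|<1}\ \sum_{x\in\La,\ |x|<Y}
\psi\big(\alpha(\Nr(x)-1)\big)\,d\alpha.
$$
The domain of integration is partitioned by the balls
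$$
\alpha=h/g+\beta,\quad|\beta|<(|g|Y)^{-1},\qquad\text{where }
|h|<|g|\leq Y,\ \gcd(h,g)=1.
$$
Indeed, they cover it by Dirichlet's approximation theorem, and they are
disjoint because distinct centers $h/g$, $h'/g'$ are at least
$|gg'|^{-1}$ apart. On each ball $|\beta|\leq q^{-2}$, so
$\psi(\beta)=1$. Poisson summation over each coset of $g\La$ in $\La$ now
gives
\begin{equation}\label{eqPoisson}
N(e)=q^{-n}\sum_{|g|\leq Y}|g|^{-4}\sum_{u\in\La^*}E_g(u)J_g(u),
\end{equation}
where
$$
J_g(u)=\int_{|\beta|<(|g|Y)^{-1}}I_\beta(u/g)\,d\beta,\qquad
I_\beta(z)=\int_{|x|<Y}\psi\big(\beta\det(x)-(x,z)\big)\,dx.
$$

Put $\omega=\max(Y^{-1},|\beta|Y)$. We claim that
\begin{equation}\label{eqI}
|I_\beta(z)|\leq I_\beta(0)=Y^2\omega^{-2},\qquad\text{and}\qquad
I_\beta(z)=0\ \text{ unless }|z|<\omega.
\end{equation}
As $\det(x)=x_{11}x_{22}-x_{12}x_{21}$, the integral $I_\beta(z)$ is a
product of two integrals
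$$
\iint_{|s|,|t|<Y}\psi(\pm\beta st+z_1s+z_2t)\,ds\,dt,
$$
in which $z_1,z_2$ run, up to sign, through the entries of $z$. The
integral over $s$ is $Y$ if $|z_1\pm\beta t|<Y^{-1}$, and $0$ otherwise.
The $t$ with $|t|<Y$ satisfying this inequality form a coset of the ball
$\{|t|<\omega^{-1}\}$, if there are any, and there are none unless
$|z_1|<\omega$. By symmetry the double integral also vanishes unless
$|z_2|<\omega$. This proves (\ref{eqI}).

In the range of $J_g$ we have $\omega\leq|g|^{-1}$. So by (\ref{eqI})
only the $u\in\La^*$ with $|u|<1$ contribute to (\ref{eqPoisson}), and
these form a finite set independent of $g$ and $Y$. For $u\neq0$,
(\ref{eqI}) gives $|I_\beta(u/g)|\leq Y^2|g|^2|u|^{-2}$, hence
$J_g(u)=O(|g|Y)$. For $u=0$, summing a geometric series gives
$$
J_g(0)=\int_{|\beta|<(|g|Y)^{-1}}\min(Y^4,|\beta|^{-2})\,d\beta
=(q+1)Y^2-q|g|Y.
$$
Substituting into (\ref{eqPoisson}) and completing the sum over $g$ in
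the main term,
$$
N(e)=q^{-n}(q+1)\fS\,Y^2
+O\Big(Y\sum_{|g|\leq Y}\sigma(g)+Y^2\sum_{|g|>Y}\frac{\sigma(g)}{|g|}\Big).
$$
By Lemma \ref{lemSums}(1) the error is $O(Y^{1+s})$ for any $s$ with
$1/2<s<1$. The main term is $mq^{2e+1}/(q-1)$ with
$m=q^{1-n}(q^2-1)\fS$, and Lemma \ref{lemSums}(2) gives the stated bound
for $m$.
\end{proof}

\section{Analysis on the Bruhat-Tits tree}\label{Sec3}

The homothety classes of $\cO$-lattices in $K^2$ are the vertices of a
$(q+1)$-regular tree $\cT$, on which $\mathrm{GL}_2(K)$ acts; see
\cite[\S II.1]{Serre}. Let $O$ be the class of $\cO^2$, and call a vertex
\textit{even} if its distance from $O$ is even. An element $\gamma\in\G$
has $|\det(\gamma)|=1$, so its elementary divisors are $T^e$ and $T^{-e}$
with $q^e=|\gamma|$, and $d(O,\gamma O)=2e$. Together with Lemma
\ref{lemEmb}, this gives
\begin{equation}\label{eqDist}
d(O,\gamma O)=2\log_q|\gamma|\geq2\norm{\gamma}\qquad(\gamma\in\G).
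\end{equation}

\begin{lem}\label{lemStab}
The stabilizer $\G^1_v$ of any vertex $v$ has at most $q^2-1$ elements.
\end{lem}
\begin{proof}
Let the lattice $L$ represent $v$. Then $\G^1_v$ consists of non-zero
elements of the $\F_q$-vector space
$V=\{\la\in\La\ |\ \la L\subset L\}$. On $V$ the quadratic form $\Nr$
takes values in $A\cap\cO=\F_q$, and it is anisotropic because $D$ is a
division algebra. Ternary forms over $\F_q$ are isotropic, so
$\dim V\leq2$.
\end{proof}

Let $\cH$ be the Hilbert space of $\G^1$-invariant complex functions $f$
on the vertices of $\cT$ for which
$$
\norm{f}_2^2=\sum_{v\bmod\G^1}\frac{|f(v)|^2}{\#\G^1_v}<\infty.
$$
For a vertex $w$ put $\delta_w(v)=\#\{\gamma\in\G^1\ |\ \gamma w=v\}$.
Then $\langle f,\delta_w\rangle=f(w)$ and
$\norm{\delta_w}_2^2=\#\G^1_w\leq q^2-1$. Let $(\Delta f)(v)$ be the sum
of $f$ over the neighbors of $v$. The operator $\Delta$ is self-adjoint
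on $\cH$, and
$$
(q+1)\norm{f}_2^2\mp\langle\Delta f,f\rangle
=\frac12\sum_{(v,w)\bmod\G^1}\frac{|f(v)\mp f(w)|^2}{\#(\G^1_v\cap\G^1_w)},
$$
where $(v,w)$ runs over oriented edges. So the spectrum of $\Delta$ lies
in $[-q-1,q+1]$, and an eigenfunction with eigenvalue $\pm(q+1)$ is
constant on the even vertices.

Let $\mu$ be the spectral measure of $\delta_O$, that is, the finite
positive measure on $[-q-1,q+1]$ with
$\langle p(\Delta)\delta_O,\delta_O\rangle=\int p\,d\mu$ for all
polynomials $p$. Put $\rho=q^{3/4}+q^{1/4}$, and let $m$ be as in
Proposition \ref{propCount}.

\begin{lem}\label{lemGap}
The set $\{\pm(q+1)\}$ has $\mu$-measure $m$, and the rest of $\mu$ is
supported in $[-\rho,\rho]$.
\end{lem}
\begin{proof}
Define polynomials by $U_0=1$, $U_1=t$, $U_{\ell+1}=tU_\ell-qU_{\ell-1}$.
By induction, $(U_\ell(\Delta)f)(v)$ is the sum of $f$ over the vertices
at distance $\ell,\ell-2,\ell-4,\dots$ from $v$. Hence, by
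(\ref{eqDist}),
$$
N(e)=(U_{2e}(\Delta)\delta_O)(O)=\int U_{2e}\,d\mu.
$$
Write $t\in[-q-1,q+1]$ as $t=z+q/z$ with $z$ complex and
$\sqrt q\leq|z|\leq q$. Then
$$
U_{2e}(t)=z^{2e}\sum_{k=0}^{2e}(q/z^2)^k;\qquad\text{in particular,}\quad
U_{2e}(\pm(q+1))=1+q+\dots+q^{2e}.
$$
If $|t|\leq\rho$, then $|z|\leq q^{3/4}$, so
$|U_{2e}(t)|\leq(2e+1)q^{3e/2}$. If $|t|>\rho$, then $z$ is real and
$|z|>q^{3/4}$, so $z^{2e}\leq U_{2e}(t)\leq3z^{2e}$. Proposition
\ref{propCount} therefore gives
$$
\int_{|t|>\rho}U_{2e}\,d\mu=m\,U_{2e}(q+1)+O\big(q^{(3/2+\eps)e}\big).
$$
Divide by $U_{2e}(q+1)\geq q^{2e}$ and let $e\to\infty$. Dominated
convergence shows that $\mu(\{\pm(q+1)\})=m$. Removing the contribution
of these two points leaves
$$
\int_{\rho<|t|<q+1}z^{2e}\,d\mu=O\big(q^{(3/2+\eps)e}\big)
\qquad\text{for every }\eps>0.
$$
Since $z^2>q^{3/2}$ on the domain of integration, that domain has measure
zero.
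\end{proof}

\begin{prop}\label{propRadius}
Every even vertex $w$ is within distance $4n$ of the orbit $\G^1O$.
\end{prop}
\begin{proof}
Write $\delta_O=f_0+f_1$, where $f_0$ is the orthogonal projection of
$\delta_O$ to the sum of the eigenspaces for $\pm(q+1)$. By Lemma
\ref{lemGap}, the spectral measure of $f_1$ is supported in
$[-\rho,\rho]$, and
$$
f_0(w)=f_0(O)=\langle f_0,\delta_O\rangle=m.
$$
Let $C$ be the Chebyshev polynomial of degree $4n$. It is even, it is
bounded by $1$ in absolute value on $[-1,1]$, and
$2C(\frac{y+y^{-1}}{2})=y^{4n}+y^{-4n}$. The function
$\Phi=C(\Delta/\rho)\delta_O$ vanishes at distance more than $4n$ from
$\G^1O$, so it is enough to show that $\Phi(w)>0$. As
$\norm{f_1}_2\norm{\delta_w}_2\leq q^2-1$, we have
$$
\Phi(w)=m\,C\Big(\frac{q+1}{\rho}\Big)
+\big\langle C(\Delta/\rho)f_1,\delta_w\big\rangle
\geq m\,C\Big(\frac{q+1}{\rho}\Big)-(q^2-1).
$$
Write $(q+1)/\rho=(y+y^{-1})/2$ with $y>1$. For $q\geq3$ one has
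$$
(q+1)^2-\rho^2=(\sqrt q-1)^2(q+\sqrt q+1)\geq q;
$$
this is clear for $q\geq4$, and for $q=3$ the left side is $3.07\ldots$.
Hence
$$
y=\frac{q+1+\sqrt{(q+1)^2-\rho^2}}{\rho}\geq\frac{q+1+\sqrt q}{\rho}
=q^{1/4}\Big(1+\frac{1}{q+\sqrt q}\Big),
$$
so $y^4>q+1$ and $C((q+1)/\rho)>(q+1)^n/2$. The lower bound for $m$ now
gives $m\,C((q+1)/\rho)>\frac{q-1}{2}(q^2-1)\geq q^2-1$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We show that every $\gamma\in\G$ is a product of elements of $S$, by
induction on $\ell=d(O,\gamma O)$. If $\ell\leq8n+2$, then $\gamma\in S$
by (\ref{eqDist}). Otherwise, let $w$ be the vertex at distance $4n+2$
from $O$ on the geodesic from $O$ to $\gamma O$. Proposition
\ref{propRadius} provides $\tau\in\G^1$ with $d(\tau O,w)\leq4n$. Then
$d(O,\tau O)\leq8n+2$, so $\tau\in S$. Moreover,
$$
d(O,\tau^{-1}\gamma O)\leq d(\tau O,w)+d(w,\gamma O)
\leq4n+\ell-(4n+2)<\ell.
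$$
By induction $\tau^{-1}\gamma$ is a product of elements of $S$, and hence
so is $\gamma$. \qed

\end{document}
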